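\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{2^{\aleph_0}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\covm}{{\rm cov}({\mathcal M})}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\subs}{\subseteq}

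\begin{document}

\title{Pure states, finite blocks, and masas in the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kadison and Singer asked whether every pure state on the bounded operators of a separable Hilbert space is multiplicative on some masa. We settle two variants of this question. First, we prove a conjecture of Farah: consistently, every pure state is multiplicative on the von Neumann algebra generated by some partition of the identity into finite-rank projections. In fact, in Laver's model and its random extensions, every state on the Calkin algebra depends only on the diagonal blocks of some partition of the standard basis into intervals. Second, we prove in ZFC that every pure state on the Calkin algebra is multiplicative on some masa of the Calkin algebra. Anderson had derived this from the Continuum Hypothesis.
\end{abstract}

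\maketitle

Throughout, $\{e_k\}$ is the usual orthonormal basis of $\Hc=l^2(\omega)$, and $\Bc$ and $\Kc$ are the bounded and the compact operators on $\Hc$. We write $\pi:\Bc\to\Cc=\Bc/\Kc$ for the map onto the Calkin algebra, and $P_A$ for the projection with range $l^2(A)$. A state on $\Bc$ is \emph{singular} if it vanishes on $\Kc$, and we identify such states with states on $\Cc$. A pure state on $\Bc$ is either singular or a vector state. A \emph{masa} is a maximal abelian self-adjoint subalgebra (see \cite{Mur} for general facts about C*-algebras).

By a \emph{measure} we mean a finitely additive probability measure on $P(\omega)$ that vanishes on finite sets. Every singular state $\varphi$ gives a measure $\mu_\varphi(A)=\varphi(P_A)$. A set or a projection is \emph{null} if the measure or state under discussion gives it the value $0$. Note that an almost disjoint family of sets, or an orthogonal family of projections in $\Cc$, has only countably many members that are not null.

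In \cite{KS}, Kadison and Singer asked whether every pure state on $\Bc$ is multiplicative on some masa. Akemann and Weaver \cite{AW} found a counterexample under the Continuum Hypothesis. Koszmider \cite{Kos} then constructed in ZFC a pure state which, in view of \cite{MSS}, is not multiplicative on any atomic masa. These results leave room for a positive answer if the class of abelian algebras is changed. For a sequence $K=(K_n)$ of orthogonal finite-rank projections with sum $1$, let $\Ac[K]$ be the von Neumann algebra it generates. Thus the atomic masas are the algebras $\Ac[K]$ in which every $K_n$ has rank one. We consider the following two questions:
\begin{enumerate}
\item Is every pure state on $\Bc$ multiplicative on some $\Ac[K]$?
\item Is every pure state on $\Cc$ multiplicative on some masa of $\Cc$?
\end{enumerate}

Farah and Weaver showed that the answer to (1) is negative under $\dd\leq{\mathfrak p}^*$, a consequence of CH \cite[12.5.10]{Far}. Farah conjectured that a positive answer is consistent (\cite[p.~336]{Far}; see also \cite[\S4.1]{Kos}). We prove this conjecture in a stronger form (Corollary \ref{main}). Consistently, and with the continuum as large as we please, every singular state is block diagonal with respect to the given basis $\{e_k\}$, and every singular pure state comes from an ultraproduct of matrix algebras.

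As for (2), Anderson \cite[Theorem 9]{And} proved in 1979 that CH gives a positive answer. The use of CH in his construction of a nonliftable masa generated by projections was later weakened by Shelah and Stepr\=ans \cite{SS} and eliminated by Koszmider \cite{Kos2}. To our knowledge, however, (2) has not been decided in ZFC. We show that its answer is positive without any additional hypothesis (Theorem \ref{zfc}).

Our use of finite blocks resembles that of Wofsey \cite{Wof}, who carried arguments about $P(\omega)/{\rm fin}$ over to $\Cc$ by testing projections on finite blocks of coordinates. In particular, he considered the projection spanned by the constant vectors on the pieces of a partition of $\omega$ into finite sets. He showed that it is orthogonal to $P_A$ modulo $\Kc$ exactly when the proportion of $A$ in the pieces tends to zero. In Section 1 we allow several arbitrary vectors on each piece. Such projections are large enough to remove the off-diagonal blocks of any operator, yet they can still be controlled by diagonal projections through their diagonal entries. This reduces (1) to a statement about measures, which we force in Section 2. Section 3 gives another hypothesis under which (1) fails. In Section 4 we use finite blocks to turn almost disjoint families into orthogonal families in $\Cc$, and answer (2). We refer to \cite{BJ} for the forcing in Section 2 and to \cite{Bla} for cardinal invariants.

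The closest earlier work on measures is \cite{AMPS} (see also \cite{BMMS}). There Miller's theorem that Laver's model has no Q-points \cite{Mil} is extended to measures; our Theorem \ref{laver} is a weighted version of this. It is also observed there that under the filter dichotomy, every measure has a finite-to-one image that is an ultrafilter. Applying that observation to $\mu_\varphi$ gives a second, very short proof of Farah's conjecture in its original form, which seems to have gone unnoticed. The filter dichotomy implies $\bb<\dd$, so it fails in all of our models.

Two related problems remain open. We do not decide whether the example of Akemann and Weaver exists in ZFC. Also, Anderson's theorem under CH applies to arbitrary states on $\Cc$, whereas our proof in ZFC needs the state to be pure.

\section{Narrow projections and block diagonal states}
An \emph{interval partition} is a sequence $J=(J_n)$ with $J_n=[j_n,j_{n+1})$ and $0=j_0<j_1<\cdots$. For $T\in\Bc$ we put
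  \[E_J(T)=\sum_n P_{J_n}TP_{J_n}.\]
For $w:\omega\to[0,\infty)$ and $A\subs\omega$ we write $w(A)=\sum_{k\in A}w(k)$.

\begin{definition}
Let $J$ be an interval partition. A projection $R\in\Bc$ is \emph{$J$-narrow} if for every $n$ it commutes with $P_{J_n}$ and $RP_{J_n}$ has rank at most $2j_n$. A \emph{$J$-weight} is a function $w:\omega\to[0,\infty)$ such that $w(J_n)\leq 2j_n$ for every $n$. A measure \emph{absorbs} $J$ if for every $J$-weight $w$ there is a null set $N$ with $w(\omega\setminus N)<\infty$.
\end{definition}

What matters about the bound $2j_n$ is that it does not depend on the right endpoint of $J_n$.

\begin{lemma}\label{narrow}
For every interval partition $J$ and every $T\in\Bc$ there is a $J$-narrow projection $R$ such that
  \[(1-R)T(1-R)=(1-R)E_J(T)(1-R).\]
\end{lemma}
\begin{proof}
The operators $P_{J_n}TP_{[0,j_n)}$ and $P_{J_n}T^*P_{[0,j_n)}$ have rank at most $j_n$. Let $R_n\leq P_{J_n}$ be the projection onto the sum of their ranges. Then $R=\sum R_n$ is $J$-narrow, and for $m<n$ we have
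  \[P_{J_n}(1-R)TP_{J_m}=0\quad\textnormal{and}\quad P_{J_m}T(1-R)P_{J_n}=0.\]
Since $R$ commutes with each $P_{J_m}$, the operator $(1-R)T(1-R)$ has no off-diagonal blocks. It is therefore equal to its image under $E_J$, which is $(1-R)E_J(T)(1-R)$.
\end{proof}

\begin{theorem}\label{block}
Let $\varphi$ be a singular state such that $\mu_\varphi$ absorbs $J$. Then $\varphi=\varphi\circ E_J$. If $\varphi$ is also pure, then it is multiplicative on $\Ac[(P_{J_n})]$. In that case there are a nonprincipal ultrafilter $\Uc$ and a pure state $\psi$ on the norm ultraproduct $\prod_\Uc B(l^2(J_n))$ such that
  \[\varphi(T)=\psi\big((P_{J_n}TP_{J_n})_n\big)\quad\textnormal{for all $T\in\Bc$.}\]
\end{theorem}
\begin{proof}
We first show that every $J$-narrow projection $R$ is null. Let $w(k)=\|Re_k\|^2$. Then $w(J_n)$ is the rank of $RP_{J_n}$, so $w$ is a $J$-weight. Choose a null set $N$ with $w(\omega\setminus N)<\infty$. The operator $RP_{\omega\setminus N}$ is Hilbert--Schmidt, so $\varphi(R)=\varphi(RP_N)$, and this is $0$ by the Cauchy--Schwarz inequality.

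Now fix $T$ and take $R$ from Lemma \ref{narrow}. As $R$ is null, Cauchy--Schwarz gives
  \[\varphi(T)=\varphi\big((1-R)T(1-R)\big)=\varphi\big((1-R)E_J(T)(1-R)\big)=\varphi(E_J(T)).\]

Suppose that $\varphi$ is pure. For $X\subs\omega$ let $Q_X=\sum_{n\in X}P_{J_n}$. Since $\varphi=\varphi\circ E_J$,
  \[\varphi(T)=\varphi(Q_XTQ_X)+\varphi\big((1-Q_X)T(1-Q_X)\big)\]
for all $T$. If $0<\varphi(Q_X)<1$, this would express $\varphi$ as a proper convex combination of two different states. Hence $\Uc=\{X:\varphi(Q_X)=1\}$ is an ultrafilter, nonprincipal because $\varphi$ is singular, and $\varphi$ is multiplicative on $\Ac[(P_{J_n})]$.

The restriction of $\varphi$ to $\prod_n B(l^2(J_n))$ vanishes on the sequences whose norms tend to $0$ along $\Uc$, so it induces a state $\psi$ on the ultraproduct. The map $T\mapsto(P_{J_n}TP_{J_n})_n$ from $\Bc$ to the ultraproduct is unital, positive and onto. A proper convex decomposition of $\psi$ would therefore give one of $\varphi$, so $\psi$ is pure.
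\end{proof}

\section{Forcing all singular states to be block diagonal}
We take Laver conditions \cite{Lav} to be trees $p$ of strictly increasing finite sequences of positive integers, with a stem $s$, such that every node $t\supseteq s$ has infinitely many immediate successors. For $t\in p$, let $p_t$ consist of the nodes of $p$ comparable with $t$. If $t$ is nonempty, let $t^-$ be its immediate predecessor and $m(t)$ its last entry; put $m(\emptyset)=0$. The generic real $\ell$ determines an interval partition by $j_n=m(\ell\restriction n)$.

We will use \emph{pure decision}: if $p$ forces that $\dot x$ belongs to a given finite set, then some extension of $p$ with the same stem decides $\dot x$. To be able to apply it, call $w:\omega\to[0,\infty)$ \emph{dyadic} if $2^kw(k)$ is an integer for every $k$. Only finitely many dyadic functions have their support in a given finite set and their sum below a given bound.

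\begin{lemma}\label{onestep}
Let $\mu$ be a measure in $V$, let $\ell$ be a Laver real over $V$, and let $J$ be the partition it determines. Suppose $w\in V[\ell]$ is dyadic and $w(J_n)\leq 2^{n+1}j_n$ for all $n$. Then there is $N\in V$ with $\mu(N)=0$ and $w(\omega\setminus N)<\infty$.
\end{lemma}
\begin{proof}
Work in $V$, and let $p$ be a condition with stem $s$ that forces the hypotheses for a name $\dot w$. It suffices to find an extension of $p$ that forces the conclusion.

If $t\supsetneq s$ is in $p$, then below $p_t$ there are only finitely many possibilities for the restriction of $\dot w$ to $[m(t^-),m(t))$. Apply pure decision at every node of length $|s|+1$, then at every remaining node of length $|s|+2$, and so on. Each level of the tree changes only finitely often, so the result is a condition with stem $s$. We may thus assume that each $p_t$ forces this restriction to equal a function $w_t$, which we extend by zero to all of $\omega$.

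For fixed $t\supseteq s$, the functions $w_{t^\frown m}$ are dyadic and have sum at most $2^{|t|+1}m(t)$. So at each $k$ they take only finitely many values. By thinning the successors of each node, starting from the stem, we may assume that there are functions $u_t$ such that for every $k$,
  \[w_{t^\frown m}(k)=u_t(k)\quad\textnormal{for all but finitely many successors $t^\frown m$ of $t$.}\]
Clearly $u_t(\omega)\leq 2^{|t|+1}m(t)$.

For $t\supsetneq s$, let $a(t)$ be the largest $a\leq m(t)$ such that $w_t$ and $u_{t^-}$ agree on $[0,a)$. Choose $b(t)>m(t)$ with $u_t([b(t),\infty))<2^{-|t|}$, and put
  \[W_t=[a(t),b(t)).\]
Note that $a(t^\frown m)\to\infty$ as $t^\frown m$ runs through the successors of any node $t\supseteq s$.

Let $t\supsetneq s$, let $t'$ be an immediate successor of $t$, and let $k\in[m(t),m(t'))$ lie outside $W_t\cup W_{t'}$. Then $b(t)\leq k<a(t')$, and in particular $w_{t'}(k)=u_t(k)$. Therefore
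\begin{equation}\label{window}
  w_{t'}\big(\omega\setminus(W_t\cup W_{t'})\big)<2^{-|t|}.
\end{equation}

It remains to find a subtree on which the union of the intervals $W_t$ is null. List $\omega^{<\omega}$ in type $\omega$ so that every sequence comes after its proper initial segments. We choose nodes $t_\sigma\in p$ by recursion along this list. Let $t_\emptyset=s$, and let $t_{\sigma^\frown i}$ be an immediate successor of $t_\sigma$ whose interval lies to the right of the intervals of all nodes chosen earlier. For infinite $A\subs\omega$, let $\Sigma_A$ be the set of nonempty strictly increasing finite sequences from $A$. Let $q_A$ be the tree of all initial segments of the nodes $t_\sigma$ for $\sigma\in\Sigma_A$, and let
  \[N_A=\bigcup_{\sigma\in\Sigma_A}W_{t_\sigma}.\]
Then $q_A$ is a Laver condition extending $p$. By \eqref{window} it forces $\dot w(J_n\setminus N_A)<2^{-n}$ for all $n>|s|$, and so it forces $\dot w(\omega\setminus N_A)<\infty$.

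If $A\cap B$ is finite, then $\Sigma_A\cap\Sigma_B$ is finite. Since the intervals $W_{t_\sigma}$ are pairwise disjoint, $N_A\cap N_B$ is then finite too. Letting $A$ range over an uncountable almost disjoint family, we find one with $\mu(N_A)=0$, and $q_A$ is the required extension.
\end{proof}

By \emph{Laver's model} we mean the extension $V_{\omega_2}$ of a model of CH by a countable support iteration of Laver forcing of length $\omega_2$. We write $V_\alpha$ for the intermediate models, and use two standard facts about them (see \cite{Lav} and \cite{BJ}). The first is \emph{reflection}: for every set of reals $X\in V_{\omega_2}$ there is $\alpha<\omega_2$ such that $X\cap V_\alpha\in V_\alpha$. The second is the \emph{Laver property}: if $(F_n)\in V_\alpha$ is a sequence of finite sets and $x\in\prod F_n$ belongs to $V_{\omega_2}$, then there is $(S_n)\in V_\alpha$ such that $x(n)\in S_n\subs F_n$ and $|S_n|\leq 2^n$ for all $n$.

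\begin{theorem}\label{laver}
In Laver's model, every measure absorbs some interval partition.
\end{theorem}
\begin{proof}
Let $\mu$ be a measure. Apply reflection to the set of pairs $(A,r)$ with $r$ rational and $\mu(A)<r$. This gives $\alpha<\omega_2$ such that the restriction of $\mu$ to $P(\omega)\cap V_\alpha$ belongs to $V_\alpha$, where it is a measure. Write $V_{\alpha+1}=V_\alpha[\ell]$, and let $J$ be the partition determined by $\ell$. We show that $\mu$ absorbs $J$.

Let $w$ be a $J$-weight. Rounding each $w(k)$ down to a multiple of $2^{-k}$ changes $w$ by a summable function, so we may assume $w$ is dyadic. Let $F_n$ be the finite set of dyadic functions supported in $J_n$ with sum at most $2j_n$. Then $(F_n)\in V_{\alpha+1}$ and $w1_{J_n}\in F_n$. Take $(S_n)\in V_{\alpha+1}$ as in the Laver property, and let $w'$ agree on $J_n$ with the sum of the members of $S_n$. Then $w'\in V_{\alpha+1}$ is dyadic, $w\leq w'$, and $w'(J_n)\leq 2^{n+1}j_n$. Lemma \ref{onestep}, applied over $V_\alpha$, gives a null set $N$ with $w(\omega\setminus N)\leq w'(\omega\setminus N)<\infty$.
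\end{proof}

To enlarge the continuum we add random reals, as Judah and Shelah \cite{JS} did in their model without rapid filters. Weights are convenient here because they can be averaged.

\begin{prop}\label{random}
The statement that every measure absorbs some interval partition is preserved by forcing with a probability measure algebra.
\end{prop}
\begin{proof}
We identify names for bounded real numbers with bounded random variables. Let $\dot\mu$ be a name that is forced to be a measure. For $A\subs\omega$ in the ground model, let $\bar\mu(A)$ be the expectation of $\dot\mu(A)$. Then $\bar\mu$ is a measure, so it absorbs some $J$.

Let $\dot w$ be a name that is forced to be a $J$-weight, and let $\bar w(k)$ be the expectation of $\dot w(k)$. Then $\bar w$ is a $J$-weight, so there is $N$ with $\bar\mu(N)=0$ and $\bar w(\omega\setminus N)<\infty$. It follows that $\dot\mu(N)=0$ almost surely and, by monotone convergence, that $\dot w(\omega\setminus N)<\infty$ almost surely. Thus $\dot\mu$ is forced to absorb $J$.
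\end{proof}

\begin{cor}\label{main}
The following hold in Laver's model, and after adding any number of random reals to it.
\begin{itemize}
\item[(a)] For every singular state $\varphi$ there is an interval partition $J$ such that $\varphi=\varphi\circ E_J$.
\item[(b)] Every singular pure state is induced by a pure state on an ultraproduct of matrix algebras, as in Theorem \ref{block}.
\item[(c)] Every pure state on $\Bc$ is multiplicative on some $\Ac[K]$.
\end{itemize}
In particular (c) is consistent with ZFC, as Farah conjectured.
\end{cor}
\begin{proof}
For singular states, combine Theorem \ref{laver} and Proposition \ref{random} with Theorem \ref{block}. The state given by a unit vector $v$ is multiplicative on the atomic masa of any orthonormal basis containing $v$.
\end{proof}

\section{A counterexample}
The counterexamples in \cite[\S12.5]{Far} use $\dd\leq{\mathfrak p}^*$ or $\covm=\cc$. The following variation shows that $\covm<\dd$ in every model where question (1) has a positive answer. We recall that given fewer than $\covm$ dense subsets of a countable partial order, there is a filter meeting all of them.

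\begin{prop}
If $\covm=\dd$, then some pure state on $\Bc$ is not multiplicative on any $\Ac[K]$.
\end{prop}
\begin{proof}
Call a set $\Sc$ of projections in $\Bc$ \emph{centered} if for every finite $F\subs\Sc$ and every $n\geq1$ there is a unit vector $v$, with finite support contained in $(n,\infty)$, such that $\|Qv-v\|<1/n$ for all $Q\in F$. In this case the singular states that equal $1$ on $\Sc$ form a weak* closed face of the state space. This face contains any cluster point of the net of vector states given by the definition, so it is nonempty and contains a pure state.

Let $\{f_\alpha:\alpha<\dd\}$ be a dominating family with $f_\alpha(n)>n$ for all $n$. Let $Z$ be a countable set of finitely supported unit vectors that contains a dense subset of the unit sphere of $l^2(A)$ for every finite $A$. We construct a centered set $\{Q_\alpha:\alpha<\dd\}$ by recursion.

At stage $\alpha$, order by extension the finite sequences $(u_i)$ from $Z$ of even length that satisfy
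  \[\min\supp(u_{i+1})>f_\alpha(\max\supp(u_i)),\]
and write $v_i=(u_{2i}+u_{2i+1})/\sqrt2$. Fix a finite $F\subs\{Q_\beta:\beta<\alpha\}$ and $n\geq 1$. The sequences in which some $v_i$ witnesses centeredness for $(F,n)$ are dense, since we can append two witnesses for $(F,2n)$ that lie sufficiently far out. A filter meeting all these dense sets gives an infinite sequence $(u_i)$. Let $Q_\alpha$ be the projection onto the closed span of the corresponding $v_i$. Then $\{Q_\beta:\beta\leq\alpha\}$ is centered.

Let $\varphi$ be a singular pure state with $\varphi(Q_\alpha)=1$ for all $\alpha$, and let $K$ be given. Choose an increasing sequence of finite-rank projections $L_n\in\Ac[K]$, and then a function $f$, such that
  \[\|(1-L_n)P_{[0,n]}\|\leq2^{-n}\quad\textnormal{and}\quad\|L_nP_{[f(n),\infty)}\|\leq2^{-n}.\]
Take $\alpha$ with $f\leq^*f_\alpha$, let $(u_i)$ be the sequence from stage $\alpha$, and put $n_i=\max\supp(u_i)$. The projections $D_i=L_{n_i}-L_{n_{i-1}}$ for $i\geq1$ are orthogonal, and $\|D_iu_i-u_i\|\leq2^{-n_i}+2^{-n_{i-1}}$ for large $i$. Let $D\in\Ac[K]$ be the sum of the $D_i$ with $i$ odd. Then $\sum_i\|Dv_i-u_{2i+1}/\sqrt2\|<\infty$, while $Q_\alpha(u_{2i+1}/\sqrt2)=v_i/2$. Hence $Q_\alpha DQ_\alpha-\frac12Q_\alpha$ is compact, and
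  \[\varphi(D)=\varphi(Q_\alpha DQ_\alpha)=\tfrac12.\]
As $D$ is a projection, $\varphi$ is not multiplicative on $\Ac[K]$.
\end{proof}

\section{ZFC and masas of $\Cc$}
We now answer question (2). The plan follows the proof by Balcar and Vojt\'a\v s \cite{BV} that every nonprincipal ultrafilter on $\omega$ has an almost disjoint refinement. We first treat a countable sequence of orthogonal projections, and then work at the points of cofinality $\omega$ in a well-ordered chain. Finitely supported approximate eigenvectors, in the manner of the blocks of \cite{Wof}, take the place of points of $\omega$.

We need two facts from \cite{Bla}. First, $\bb$ is regular and uncountable, and there is a $<^*$-increasing sequence $(f_\alpha)_{\alpha<\bb}$ in $\omega^\omega$ whose restriction to every infinite subset of $\omega$ is unbounded. Second, $\hh\leq\bb$, and by the base matrix theorem of \cite{BPS} there are almost disjoint families $\Xc_\zeta$ of infinite sets, for $\zeta<\hh$, such that every infinite subset of $\omega$ almost contains a member of some $\Xc_\zeta$.

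\begin{lemma}\label{refine}
Let $\varphi$ be a state on $\Cc$, and let $(d_i)_{i<\omega}$ be orthogonal nonzero projections below a projection $d\in\Cc$. Then there is an orthogonal family $\Rc$ of null projections below $d$, each orthogonal to every $d_i$, with the following property. If a self-adjoint $t\in\Cc$ commutes with every $d_i$ and every member of $\Rc$, then $\|(t-\lambda)d_i\|\to0$ for some real $\lambda$.
\end{lemma}
\begin{proof}
Lift $d$ to a projection $D$, and lift the $d_i$ to orthogonal projections $D_i\leq D$. Choose an orthonormal basis $\{e_{i,m}:m<\omega\}$ of each $\ran(D_i)$. Supports will refer to these vectors, and for $A\subs\omega\times\omega$ we write $Q_A$ for the projection onto the closed span of $\{e_{i,m}:(i,m)\in A\}$.

Let $\Tc$ be the set of self-adjoint $t\in\Cc$ that commute with every $d_i$ and for which no $\lambda$ satisfies $\|(t-\lambda)d_i\|\to0$. Fix a self-adjoint lift $T$ of each $t\in\Tc$, and let $\sigma_i(t)$ be the spectrum of $td_i$ in $d_i\Cc d_i$. Call $\lambda$ a \emph{limit value} of $t$ if there are an infinite $I\subs\omega$ and $\lambda_i\in\sigma_i(t)$ for $i\in I$ with $\lambda_i\to\lambda$. The sets $\sigma_i(t)$ are nonempty and uniformly bounded, and $\|(t-\lambda)d_i\|=\max\{|x-\lambda|:x\in\sigma_i(t)\}$. So every $t\in\Tc$ has at least two limit values. Say that $A\subs\omega\times\omega$ \emph{carries} $(t,\lambda)$ if there are unit vectors $u_k$, with disjoint finite supports contained in $A$, such that $\|(T-\lambda)u_k\|\to0$.

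Partition $\{\alpha<\bb:{\rm cf}(\alpha)=\omega\}$ into stationary sets $S_\zeta$ for $\zeta<\hh$. A \emph{slot} is a pair $(\alpha,B)$ such that $\alpha\in S_\zeta$ and $B\in\Xc_\zeta$ for some $\zeta$. A set $A$ \emph{fits} this slot if
  \[A\subs\{(i,m):i\in B\textnormal{ and }m<f_\alpha(i)\}\]
and for each $\beta<\alpha$, only finitely many $(i,m)\in A$ have $m<f_\beta(i)$. Such a set meets each column $\{i\}\times\omega$ in a finite set. Sets that fit different slots $(\alpha,B)$ and $(\alpha',B')$ are almost disjoint. This is immediate if $\alpha\neq\alpha'$, and if $\alpha=\alpha'$ it holds because $B\cap B'$ is finite.

We claim that if $\lambda$ is a limit value of $t\in\Tc$, then $\cc$ different slots are fitted by sets carrying $(t,\lambda)$. Take $I$ and $(\lambda_i)$ as in the definition. For $i\in I$, the number $\lambda_i$ is in the essential spectrum of $D_iTD_i$ on $\ran(D_i)$, and $(1-D_i)TD_i$ is compact. By Weyl's criterion, for each $n$ there is $g(i,n)>n$ such that $\{i\}\times[n,g(i,n))$ supports a unit vector $u$ with $\|(T-\lambda_i)u\|<2^{-i}$.

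Suppose $B\in\Xc_\zeta$ is almost contained in $I$. For each $\beta<\bb$, choose $\beta'\in(\beta,\bb)$ such that $g(i,f_\beta(i))\leq f_{\beta'}(i)$ for infinitely many $i\in B\cap I$. Since $S_\zeta$ is stationary, some $\alpha\in S_\zeta$ is closed under $\beta\mapsto\beta'$. Let $(\beta_k)$ be increasing and cofinal in $\alpha$. As $f_{\beta_k'}<^*f_\alpha$, we can choose $i_0<i_1<\cdots$ in $B\cap I$ such that, with $n_k=f_{\beta_k}(i_k)$,
  \[g(i_k,n_k)\leq f_\alpha(i_k)\quad\textnormal{and}\quad f_{\beta_l}(i_k)\leq n_k\textnormal{ for all $l\leq k$.}\]
The set $A=\bigcup_k\{i_k\}\times[n_k,g(i_k,n_k))$ carries $(t,\lambda)$. If $\beta<\beta_l$, then $f_\beta(i_k)\leq f_{\beta_l}(i_k)\leq n_k$ for all large $k$, so $A$ fits $(\alpha,B)$. Finally, $I$ has $\cc$ almost disjoint infinite subsets, and each of them almost contains a member of some $\Xc_\zeta$. So there are $\cc$ choices for $B$, which proves the claim.

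There are at most $\cc$ triples $(t,\lambda,\nu)$ such that $t\in\Tc$, $\lambda$ is a limit value of $t$, and $\nu<\omega_1$. By the claim we can recursively assign different slots to these triples, together with sets $A(t,\lambda,\nu)$ that fit the assigned slots and carry $(t,\lambda)$. All these sets are almost disjoint. In particular, for each pair $(t,\lambda)$ there is $\nu$ such that $\pi(Q_{A(t,\lambda,\nu)})$ is null. Call this set $A(t,\lambda)$.

For $t\in\Tc$, fix limit values $\lambda\neq\lambda'$. Let $(u_k)$ and $(u'_k)$ witness that $A=A(t,\lambda)$ and $A'=A(t,\lambda')$ carry $(t,\lambda)$ and $(t,\lambda')$. After dropping finitely many terms, all these vectors have disjoint supports. Put
  \[v_k=(u_k+u'_k)/\sqrt2\quad\textnormal{and}\quad v'_k=(u_k-u'_k)/\sqrt2,\]
and let $R_t$ be the projection onto the closed span of the $v_k$. Since $R_t\leq Q_{A\cup A'}$, the family $\Rc=\{\pi(R_t):t\in\Tc\}$ consists of orthogonal null projections below $d$, each orthogonal to every $d_i$. Moreover $R_tv'_k=0$, so
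  \[\langle(TR_t-R_tT)v_k,v'_k\rangle=\langle Tv_k,v'_k\rangle\longrightarrow(\lambda-\lambda')/2\neq0.\]
Thus $TR_t-R_tT$ is not compact. So no $t\in\Tc$ commutes with every member of $\Rc$, as required.
\end{proof}

Next we need a suitable chain. A maximal chain of null diagonal projections is not an obvious candidate, since by \cite{Wof} a well-ordered sequence that is maximal in $P(\omega)/{\rm fin}$ need not be maximal in $\Cc$. We build the chain in $\Cc$ and then conjugate it. This is the only step that uses purity.

\begin{lemma}\label{chain}
Let $\varphi$ be a pure state on $\Cc$. Then there are an infinite regular cardinal $\kappa$ and a strictly increasing sequence $(p_\alpha)_{\alpha<\kappa}$ of null projections such that $\varphi(a)=0$ whenever $a\geq0$ and $ap_\alpha=0$ for all $\alpha$.
\end{lemma}
\begin{proof}
If $q$ is a null projection, then $1-q$ lies above uncountably many orthogonal nonzero projections, and one of them is null. So there is no maximal null projection. By recursion we obtain a strictly increasing sequence of null projections, of limit length, such that no null projection lies above all its terms. Let $(q_\alpha)_{\alpha<\kappa}$ be a cofinal subsequence of regular length, and consider the hereditary subalgebra
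  \[\Dc=\{a\in\Cc:aq_\alpha=q_\alpha a=0\textnormal{ for all $\alpha$}\}.\]
Let $\rho$ be the GNS representation of $\varphi$, which is irreducible, and let $\xi$ be its cyclic vector. Let $M$ be the closed span of the ranges of the operators in $\rho(\Dc)$.

We claim that $\xi\notin M$. Otherwise $M\neq0$, so $\Dc$ acts irreducibly on $M$ \cite[Theorem 5.5.2]{Mur}. Kadison's transitivity theorem \cite[Theorem 5.2.2]{Mur} then gives a self-adjoint $a\in\Dc$ with $\rho(a)\xi=\xi$, and after squaring we may assume $a\geq0$. Let $q$ be the image under $\pi$ of the spectral projection for $[1/2,\infty)$ of a positive lift of $a$. Then $q\leq2a$, so $q\in\Dc$. If $h:[0,\infty)\to[0,1]$ is continuous, vanishes on $[0,1/2]$, and has $h(1)=1$, then $q\geq h(a)$ and $\rho(h(a))\xi=\xi$. Hence $1-q$ is a null projection above every $q_\alpha$, a contradiction.

Let $\eta$ be the component of $\xi$ orthogonal to $M$, rescaled to have norm one. Then $\rho(\Dc)\eta=0$. Also $\rho(q_\alpha)\eta=0$, because $\rho(q_\alpha)$ vanishes both at $\xi$ and on $M$. By transitivity again, there is a unitary $u\in\Cc$ with $\rho(u)\eta=\xi$. Put $p_\alpha=uq_\alpha u^*$. Then $\rho(p_\alpha)\xi=0$, so $p_\alpha$ is null. If $a\geq0$ and $ap_\alpha=0$ for all $\alpha$, then $u^*au\in\Dc$, so $\varphi(a)=\langle\rho(u^*au)\eta,\eta\rangle=0$.
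\end{proof}

\begin{theorem}\label{zfc}
Every pure state on $\Cc$ is multiplicative on some masa of $\Cc$.
\end{theorem}
\begin{proof}
Given a pure state $\varphi$, take $(p_\alpha)_{\alpha<\kappa}$ from Lemma \ref{chain} and set $p_\kappa=1$. For each $\delta\leq\kappa$ of cofinality $\omega$, choose $\delta_0<\delta_1<\cdots$ cofinal in $\delta$. Let $\Rc_\delta$ be the family given by Lemma \ref{refine} for
  \[d_i=p_{\delta_{i+1}}-p_{\delta_i}\quad\textnormal{and}\quad d=p_\delta-p_{\delta_0}.\]
Every member of $\Rc_\delta$ lies below $p_\delta$ and is orthogonal to $p_\alpha$ for all $\alpha<\delta$. It therefore commutes with every $p_\alpha$, and it is orthogonal to the members of $\Rc_{\delta'}$ for $\delta'<\delta$. So there is a masa $\Ac$ of $\Cc$ containing all the $p_\alpha$ and all the families $\Rc_\delta$.

Let $t\in\Ac$ be self-adjoint and let $\epsilon>0$. For each $\delta\leq\kappa$ of cofinality $\omega$, Lemma \ref{refine} gives a rational $\lambda$ such that $\|(t-\lambda)d_i\|\leq\epsilon$ for all large $i$. Since $\Ac$ is commutative, it follows that there is $\beta<\delta$ with
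\begin{equation}\label{tail}
  \|(t-\lambda)(p_\alpha-p_\beta)\|\leq\epsilon\quad\textnormal{whenever $\beta<\alpha<\delta$.}
\end{equation}
We claim that \eqref{tail} also holds for $\delta=\kappa$, with some $\lambda$ and some $\beta<\kappa$. If $\kappa=\omega$, this has just been shown. If $\kappa$ is uncountable, then by Fodor's lemma and the countability of the rationals, a single pair $(\beta,\lambda)$ works for unboundedly many $\delta<\kappa$, and hence for $\kappa$.

Fix such a pair, and let $b=\max(|t-\lambda|-\epsilon,0)\in\Ac$. By \eqref{tail}, the positive element $b(1-p_\beta)$ annihilates $p_\alpha$ for every $\alpha<\kappa$, so $\varphi(b(1-p_\beta))=0$. As $p_\beta$ is null, $\varphi(b)=0$. Thus the probability measure that $\varphi$ induces on the spectrum of $t$ is concentrated on an interval of length $2\epsilon$. Since this holds for every $\epsilon>0$, it is a point mass, and $\varphi(t^2)=\varphi(t)^2$. By polarization, $\varphi$ is multiplicative on $\Ac$.
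\end{proof}

\end{document}
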